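\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\renewcommand{\l}{\mathfrak l}
\newcommand{\RR}{\mathcal R}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Balanced and pluriclosed metrics via Whitehead's lemma]{Balanced and pluriclosed metrics on semisimple Lie groups via Whitehead's lemma}
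\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kwong's theorem that a compact quotient of a real semisimple Lie group with a regular complex structure is never both balanced and pluriclosed. Whitehead's lemma turns the pluriclosed equation into a three-term identity. Two substitutions into this identity lead to an exact semipositive $(1,1)$-form, and Stokes' theorem then excludes balanced metrics. No classification and no variational argument is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $g$ be a Hermitian metric on a complex manifold $(M^{2n},J)$, with fundamental form $\omega:=g(J\cdot,\cdot)$. One calls $g$ \textit{balanced} when $d\omega^{n-1}=0$, and \textit{pluriclosed} when $\partial\overline\partial\omega=0$. According to the \textit{Fino--Vezzoni conjecture} \cite{FV}, a compact complex manifold which carries a metric of each kind should also carry a K\"ahler metric.

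This article concerns quotients of a real semisimple Lie group $G$, with Lie algebra $\g\neq0$. Following Snow \cite{Snow}, a left-invariant complex structure $J$ on $G$ is \textit{regular} if $J:\g\to\g$ commutes with $\ad(\h)$ for some Cartan subalgebra $\h$ of $\g$. Our purpose is to give a simpler proof of the main result of \cite{Kwong1}:

\begin{maintheorem}[Kwong]\label{main}
Suppose $J$ is a regular complex structure on a real semisimple Lie group $G$, and $\Gamma\leq G$ is a cocompact lattice. If $M:=(\Gamma\backslash G,J)$ has a pluriclosed metric, then it has no balanced metric.
\end{maintheorem}

For compact $G$, this goes back to Fino, Grantcharov and Vezzoni \cite{FGV}, and the pluriclosed metrics were studied by Lauret and Montedoro \cite{LM}. Giusti and Podest\`a \cite{GP} dealt with certain regular complex structures on non-compact simple groups of inner type.

We know of two earlier proofs of the full statement. The one in \cite{Kwong1} classifies the regular complex structures, and then decides the existence of each kind of metric in terms of Vogan diagrams. A much shorter one follows from \cite{Kwong2}, where Kwong establishes the conjecture for compact quotients of all complex homogeneous spaces with compact isotropy. There, both metrics are symmetrised, the balanced one with the help of Michelsohn's $(n-1)$th root \cite{Michelsohn}. The volume is then maximised over the invariant metrics in an Aeppli class. The maximiser is shown to be balanced, and so it is K\"ahler by a theorem of Alexandrov and Ivanov \cite{AI}. To reach Theorem \ref{main}, one finally excludes invariant K\"ahler metrics on $G$, for instance by Hano's theorem \cite{Hano}.

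\subsection{Refined statements}
Let $\RR$ be the set of roots of $(\g^\C,\h^\C)$ on whose root spaces $J$ acts by $\i$. Consider the following condition, whose terms are recalled in \S\ref{roots section}:
\begin{equation}\label{star}\tag{$\star$}
\text{All roots are imaginary, and no root is a sum of two non-compact roots in $\RR$.}
\end{equation}
Theorem \ref{main} is the combination of the next two statements, in which $G$, $J$, $\h$ and $M$ are as above.

\begin{maintheorem}\label{balanced}
If \eqref{star} holds, then there is a left-invariant real $1$-form $\xi$ such that $d\xi$ is a semipositive $(1,1)$-form with kernel $\h$. Consequently, $M$ has no balanced metric.
\end{maintheorem}

\begin{maintheorem}\label{pluriclosed}
If $M$ has a pluriclosed metric, then \eqref{star} holds.
\end{maintheorem}

\subsection{Article outline and proof strategy}
After fixing notation in \S\ref{roots section}, we prove Theorem \ref{balanced} in \S\ref{balanced section} and Theorem \ref{pluriclosed} in \S\ref{pluriclosed section}. The main point is the identity \eqref{key}, which is a once-integrated form of the pluriclosed equation. With it, we never have to expand the $4$-form $\partial\overline\partial\omega$ or make the metric invariant under a torus.

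The argument is linear throughout. The balanced metric is never symmetrised, and enters only through one application of Stokes' theorem. There is no extremal problem, and the theorems of Michelsohn, Alexandrov--Ivanov and Hano are not used. Besides elementary facts about roots and Cartan involutions, the only input is Whitehead's second lemma. In exchange, we do not obtain the generality of \cite{Kwong2}, or the existence results of \cite{Kwong1}.

Several of the ideas have earlier sources. Condition \eqref{star} appears in \cite[\S3]{Kwong1}, where it characterises the Vogan diagrams governing both existence problems. It is also familiar from the theory of classical flag domains (cf.\ \cite{GRT}). The relation \eqref{root relation} is due to \cite{LM} for compact groups. Its non-compact version, the sign contradiction drawn from it, and the idea of testing a non-imaginary root against $\h$ are in \cite[\S6]{Kwong1}. What is different here is that all of these are read off from \eqref{key}. That identity is suggested by Koszul's description of $H^3(\g)$ by invariant symmetric forms \cite{Koszul}, and by Gualtieri's description of pluriclosed metrics by involutive isotropic subbundles \cite{Gualtieri}. For compact groups, see also the computation of Aeppli cohomology in \cite{Barbaro}. Exact semipositive forms are a standard obstruction to balanced metrics, and are applied to compact groups in \cite{FGM}.

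\section{Roots of a regular complex structure}\label{roots section}

We view elements of $\g$ and $\Lambda^k\g^*$ as vector fields and forms on $M$, and we extend all real tensors complex-multilinearly to $\g^\C$. A bar denotes conjugation with respect to $\g$, and $B$ is the Killing form. The $\i$-eigenspace $\q$ of $J$ is a subalgebra, and $\g^\C=\q\oplus\overline\q$.

Write $\Phi$ for the set of roots of $(\g^\C,\h^\C)$, and $\g_\alpha$ for the root spaces. Then $\overline{\g_\alpha}=\g_{\sigma\alpha}$, where $(\sigma\alpha)(H):=\overline{\alpha(\overline H)}$. Since $J$ commutes with $\ad(\h)$, it preserves $\h^\C$ and each of the lines $\g_\alpha$. Hence, with $\l:=\q\cap\h^\C$,
\begin{equation}\label{decomposition}
\q=\l\oplus\bigoplus_{\alpha\in\RR}\g_\alpha,\qquad \h^\C=\l\oplus\overline\l,\qquad \Phi=\RR\sqcup\sigma\RR.
\end{equation}
Because $\q$ is a subalgebra, $\RR$ is \textit{closed}: any root which is a sum of two elements of $\RR$ lies in $\RR$.

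A root $\alpha$ is \textit{imaginary} if $\sigma\alpha=-\alpha$. For the rest of this section, suppose that all roots are imaginary. Then $\Phi=\RR\sqcup(-\RR)$, and $\i\h$ is the subspace of $\h^\C$ on which all roots are real. For $0\neq E\in\g_\alpha$, the number $B(E,\overline E)$ is real and non-zero. If it is negative, we call $\alpha$ \textit{compact} and put $s_\alpha:=1$. If it is positive, we call $\alpha$ \textit{non-compact} and put $s_\alpha:=-1$. We have the usual rule
\begin{equation}\label{signs}
s_{\alpha+\beta}=s_\alpha s_\beta\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi.
\end{equation}
Indeed, some Cartan involution $\theta$ of $\g$ preserves $\h$ \cite[Proposition 6.59]{Knapp}. Roots take real values on the $(-1)$-eigenspace of $\theta|_\h$, so this eigenspace is zero. Thus, $\theta$ acts on each $\g_\alpha$ by a sign, which is $s_\alpha$ because $B(E,\theta\overline E)<0$. Now \eqref{signs} follows from $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$.

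\section{The balanced condition}\label{balanced section}

We use the fact that a closed subset $\Psi\subseteq\Phi$ with $\Phi=\Psi\sqcup(-\Psi)$ is the set of roots which are positive on some Weyl chamber \cite[Chapter VI, \S1.7]{Bourbaki}.

\begin{proof}[Proof of Theorem \ref{balanced}]
Put $\Psi:=\{s_\alpha\alpha:\alpha\in\RR\}$, so that $\Phi=\Psi\sqcup(-\Psi)$. Suppose $\Psi$ is not closed. Then some three roots in $\Psi$ add up to zero. After negating all three if necessary, we may write them as $\alpha,\beta,-\gamma$ with $\alpha,\beta\in\RR$, and then $\gamma=\alpha+\beta\in\RR$. They lie all in $\Psi$ or all in $-\Psi$, which means that $s_\alpha=s_\beta=-s_\gamma$. By \eqref{signs}, this forces $s_\alpha=s_\beta=-1$, contrary to \eqref{star}.

Therefore, $\Psi$ is closed, and there is $Z\in\i\h$ with $s_\alpha\alpha(Z)>0$ for every $\alpha\in\RR$. The $1$-form $\xi:=B(\i Z,\cdot)$ is real, and
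$$d\xi(x,y)=-\i B([Z,x],y).$$
This $2$-form has $\h$ in its kernel, and it pairs $\g_\alpha$ only with $\g_{-\alpha}=\overline{\g_\alpha}$. In particular, it has type $(1,1)$. For $\alpha\in\RR$ and $0\neq E\in\g_\alpha$,
$$-\i\,d\xi(E,\overline E)=-\alpha(Z)B(E,\overline E)=s_\alpha\alpha(Z)\,|B(E,\overline E)|>0.$$
Hence, $d\xi$ is semipositive with kernel $\h\neq\g$.

If $\omega$ were a balanced metric on $M$, then $d\xi\wedge\omega^{n-1}=d(\xi\wedge\omega^{n-1})$ would be an exact volume form. This is impossible by Stokes' theorem.
\end{proof}

\section{The pluriclosed condition}\label{pluriclosed section}

\subsection{Symmetrisation}
The first lemma is standard \cite{Belgun,FG,Ugarte}.

\begin{lemma}\label{symmetrisation}
If $M$ has a pluriclosed metric, then $(G,J)$ has a left-invariant one.
\end{lemma}

\begin{proof}
Fix a positive left-invariant volume form $\nu$. For a $k$-form $\phi$ on $M$, define $S\phi\in\Lambda^k\g^*$ by $(S\phi)(x_1,\ldots,x_k):=\int_M\phi(x_1,\ldots,x_k)\,\nu$. If $x\in\g$, then $\mathcal L_x\nu=-\tr(\ad x)\,\nu=0$, so $\int_M x(f)\,\nu=0$ for all smooth $f$. The terms $x_j\big(\phi(\cdots)\big)$ in the formula for $d\phi(x_0,\ldots,x_k)$ therefore integrate to zero, and $Sd=dS$. As $J\g=\g$, the map $S$ also preserves types, and positivity of $(1,1)$-forms. Hence, it sends pluriclosed metrics to pluriclosed metrics.
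\end{proof}

\subsection{Integrating the pluriclosed equation}
\textit{Whitehead's second lemma} states that $H^2(\g,V)=0$ for every finite-dimensional module $V$ over a semisimple Lie algebra $\g$ of characteristic zero \cite[\S7.8]{Weibel}. We apply it to the coadjoint module.

\begin{proposition}\label{identity}
Let $g$ be a left-invariant pluriclosed metric on $(G,J)$. There is a real bilinear form $F$ on $\g$ such that the symmetric form
$$\kappa(x,y):=g(x,y)-\tfrac12\big(F(x,y)+F(y,x)\big)$$
is $\ad(\g)$-invariant, and
\begin{equation}\label{key}
F([x,y],z)=F(x,[y,z])+F(y,[z,x])\qquad\text{for all }x,y\in\q,\ z\in\g^\C.
\end{equation}
\end{proposition}

\begin{proof}
For a bilinear form $A$ on $\g$, write
$$\delta A(x,y,z):=A([x,y],z)-A(x,[y,z])-A(y,[z,x]).$$
Up to sign, this is the differential of the $\g^*$-valued $1$-cochain $x\mapsto A(x,\cdot)$.

Since $g$ is pluriclosed, the real $3$-form $\tau:=d\omega(J\cdot,J\cdot,J\cdot)=\i(\partial-\overline\partial)\omega$ is closed. The $\g^*$-valued $2$-cochain $(x,y)\mapsto\tau(x,y,\cdot)$ has differential $(x,y,z)\mapsto d\tau(x,y,z,\cdot)=0$. By Whitehead's lemma, $\tau=\delta P$ for some real bilinear form $P$. Set $F:=g-P$. Then $\kappa$ is the symmetric part of $P$, and
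$$2\kappa([x,y],y)=\delta P(x,y,y)=\tau(x,y,y)=0.$$
Polarising in $y$ shows that $\kappa$ is invariant.

Next, the formula for $d\omega$ gives
$$\tau(x,y,z)=-g([Jx,Jy],z)-g([Jy,Jz],x)-g([Jz,Jx],y).$$
Let $x,y\in\q$. For $z\in\overline\q$, the right-hand side is $\delta g(x,y,z)$. For $z\in\q$, both it and $\delta g(x,y,z)$ vanish, because $\q$ is a subalgebra and $g(\q,\q)=0$. Thus, $\delta F(x,y,\cdot)=(\delta g-\tau)(x,y,\cdot)=0$, which is \eqref{key}.
\end{proof}

\subsection{Two substitutions}

\begin{proof}[Proof of Theorem \ref{pluriclosed}]
Take $g$ from Lemma \ref{symmetrisation}, and $F$ and $\kappa$ from Proposition \ref{identity}. Since $F$ is real,
\begin{equation}\label{diagonal}
g(x,\overline x)=\kappa(x,\overline x)+\Re F(x,\overline x)\qquad\text{for all }x\in\g^\C.
\end{equation}

\smallskip
\textit{First substitution.} Let $\alpha\in\RR$ and $0\neq E\in\g_\alpha$, and put $\mu:=\alpha+\sigma\alpha$. For $H\in\l$, Equation \eqref{key} at $(H,E,\overline E)$ reads
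\begin{equation}\label{first}
\mu(H)\,F(E,\overline E)=F(H,[E,\overline E]).
\end{equation}
Suppose $\mu\neq0$. Since $\sigma\mu=\mu$, it follows from \eqref{decomposition} that $\mu$ is not a root and that $\mu|_\l\neq0$. Hence, $[E,\overline E]=0$, and \eqref{first} gives $F(E,\overline E)=0$. We also have $\kappa(E,\overline E)=0$, as $\kappa$ is invariant and the weights of $E$ and $\overline E$ do not cancel. Then \eqref{diagonal} gives $g(E,\overline E)=0$, which is absurd. So $\mu=0$, and all roots in $\Phi=\RR\sqcup\sigma\RR$ are imaginary.

For each $\alpha\in\RR$, pick $0\neq E_\alpha\in\g_\alpha$, and let $E_{-\alpha}:=\overline{E_\alpha}/B(E_\alpha,\overline{E_\alpha})$, a real multiple of $\overline{E_\alpha}$. Then $B(E_\alpha,E_{-\alpha})=1$, so $H_\alpha:=[E_\alpha,E_{-\alpha}]\in\i\h$ is the $B$-dual of $\alpha$, and $\alpha(H_\alpha)>0$. For any bilinear form $A$, abbreviate $A_\alpha:=A(E_\alpha,E_{-\alpha})$. The number $g_\alpha$ is positive if $\alpha$ is non-compact, and negative if $\alpha$ is compact. By \eqref{diagonal}, $g_\alpha=\kappa_\alpha+\Re F_\alpha$.

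Equation \eqref{first} now says that $F(\l,H_\alpha)=0$. Conjugating gives $F(\overline\l,H_\alpha)=0$, so $F(H_\alpha,H_\alpha)=0$. By the invariance of $\kappa$, and because $H_\alpha\in\i\h$,
$$\alpha(H_\alpha)\,\kappa_\alpha=\kappa(H_\alpha,H_\alpha)=g(H_\alpha,H_\alpha)<0.$$
Thus, $\kappa_\alpha<0$ for every $\alpha\in\RR$.

\smallskip
\textit{Second substitution.} Let $\alpha,\beta\in\RR$, and suppose $\gamma:=\alpha+\beta$ is a root, so that $\gamma\in\RR$. By the invariance of $B$, there is a single constant $N\neq0$ such that
$$[E_\alpha,E_\beta]=NE_\gamma,\qquad[E_\beta,E_{-\gamma}]=NE_{-\alpha},\qquad[E_{-\gamma},E_\alpha]=NE_{-\beta}.$$
Therefore, Equation \eqref{key} at $(E_\alpha,E_\beta,E_{-\gamma})$ gives $F_\gamma=F_\alpha+F_\beta$, while the invariance of $\kappa$ gives $\kappa_\gamma=\kappa_\alpha=\kappa_\beta$. It follows that
\begin{equation}\label{root relation}
g_\gamma=g_\alpha+g_\beta-\kappa_\gamma>g_\alpha+g_\beta.
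\end{equation}
If $\alpha$ and $\beta$ were both non-compact, then $\gamma$ would be compact by \eqref{signs}. We would then have $g_\gamma<0<g_\alpha+g_\beta$, contradicting \eqref{root relation}. This proves \eqref{star}.
\end{proof}

Together, Theorems \ref{balanced} and \ref{pluriclosed} prove Theorem \ref{main}.

\begin{remark}
The form $\xi$ obstructs more than balanced metrics. Suppose $M$ has a pluriclosed metric, and let $\frac12\dim\h\leq p\leq n-1$. Then $(d\xi)^{n-p}$ is exact, strongly positive and non-zero. By Stokes' theorem, no closed real $2p$-form on $M$ has a transverse (i.e.\ strictly weakly positive) $(p,p)$-component. In particular, $M$ has no strongly Gauduchon metric, and no $p$-K\"ahler structure for these values of $p$. For compact $G$, the latter is contained in \cite[Theorem 4.6]{FGM}.
\end{remark}

\end{document}
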